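\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hF}{{}_2F_1}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\LP}{LP}

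\title{A Barnes Integral for the Pure Partition Functions\\ of Multiple $3$-SLE$_\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhan showed that, for all $\kappa\in(0,8)$, the pure partition functions of multiple $3$-SLE$_\kappa$ are given by two power series in three cross-ratios, one for the rainbow patterns and one for the neighbor patterns. We give a short proof of this theorem that treats both types of pattern and all values of $\kappa$ together.

We write each series as a single contour integral of a product of three Gegenbauer functions. A shift of the contour by one unit proves the differential equations. Moving the contour across one pole gives continuity on the closed cube, the boundary values, and absolute summability of the rainbow coefficients. Positivity follows from the product formula for Gegenbauer functions. No Pfaff system, corner analysis or SLE martingale is needed.
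\end{abstract}

\tableofcontents

\section{Introduction}

Multiple Schramm--Loewner evolutions describe families of interfaces in critical planar models. Their laws are governed by partition functions, which are positive M\"obius covariant solutions of a system of second-order equations \cite{BBK,Dub07}. To each planar pairing of the marked points belongs a pure partition function, which is selected by its behavior when two adjacent points merge.

Solutions of this system were constructed by Coulomb gas integrals in \cite{Dub06,FK,KP}, and the case of six points was worked out in \cite{FSK}. Positivity is hard to read off from those integrals. It was obtained from probabilistic constructions, for $\kappa\le4$ in \cite{PW}, for $\kappa\le 6$ in \cite{Wu}, and in the remaining range in \cite{AHSY,FLPW}.

For three curves, Zhan \cite{Zhan} found a more concrete description. After explicit factors are removed, the pure partition function is a symmetric function $F(r_1,r_2,r_3)$ of the cross-ratios of the three pairs of links, and $F$ is the analytic continuation of a power series determined by recursions. The proof in \cite{Zhan}, which is the only one we know, has four main parts. The recursions are shown to be consistent by inductions on $\mathbb Z^3$. The rainbow coefficients are estimated by further inductions. The neighbor series is continued through Pfaff systems and is then analyzed near the faces and the corner of the cube, separately for $\kappa<6$, $\kappa=6$ and $\kappa>6$. Finally, positivity is proved with SLE martingales, separately for $\kappa\le4$ and $\kappa>4$.

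We replace all four parts by one formula. Let $\beta=4/\kappa$, $a=2\beta-\frac12$, $b=\beta-\frac12$, and
\[
\psi_s(r)=(1-r)^{b-s}\,\hF\big(a-s,\tfrac12-s;2\beta;r\big).
\]
We show that, for $b<c<a$, the function $F$ is an explicit constant multiple of
\begin{equation}\label{intro}
\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}2s\,\Gamma(a+s)^2\,\Gamma(a-s)^2\,\frac{\Gamma(s-b)}{\Gamma(s+b+1)}\,\chi(s)\,\psi_s(r_1)\psi_s(r_2)\psi_s(r_3)\,ds,
\end{equation}
where $\chi(s)=1$ for the rainbow patterns and $\chi(s)=\cos\pi(s-b)$ for the neighbor patterns.

The reason to try such an integral is that part of Zhan's system says that one ordinary differential operator acts on $F$ in the same way in each of the three variables. Up to a change of variable and a conjugation, this operator is the radial Laplacian of hyperbolic space of ``dimension'' $4\beta$, and the $\psi_s$ are its regular eigenfunctions. Every superposition of the products $\psi_s(r_1)\psi_s(r_2)\psi_s(r_3)$ therefore solves that part of the system. The remaining equations reduce to a first-order difference equation for the weight, and the gamma factors in \eqref{intro} solve it. The residue at $s=b$ is a product of three two-curve functions, and the rest of the integral is $O(\prod_j|1-r_j|^\eps)$ on the cube. This one estimate settles all the boundary behavior.

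The normal form, the reduced system and the theorem itself are due to \cite{Zhan}. Proposition~\ref{reduction} and the uniqueness in Lemma~\ref{formal} follow ideas of that paper, and we prove them here in full. The integral formulas for Gegenbauer functions are classical, and their use to obtain positive kernels is standard in the theory of Jacobi functions \cite{FJK,Koo}. Contour shifts of this kind are the usual tool for Barnes integrals \cite[Chapter VI]{Bai}. The even part of our weight is, up to a constant, a Wilson weight \cite{Wil} in the rainbow case and a continuous dual Hahn weight in the neighbor case; see \cite{Ner} for the connection of such weights with Jacobi functions. Our coefficient estimate is a simple instance of singularity analysis \cite{FO}. What is new is the representation \eqref{intro} and the proof built on it. Apart from the known formula for two curves, the proof quotes only textbook facts about $\Gamma$ and $\hF$. We do not discuss the material in \cite{Zhan} on $\beta\le\frac12$, on Green's functions, or on algebraic formulas for integer $\beta$.

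\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:partition} states the theorem and reduces the null-state equations to a system for $F$. Section~\ref{sec:formal} shows that this system has at most one normalized power series solution. Section~\ref{sec:gegenbauer} collects the properties of $\psi_s$, and Section~\ref{sec:analytic} shows that \eqref{intro} solves the system. Section~\ref{sec:cube} treats the closed cube and completes the proof. Appendix~\ref{sec:appendix} proves the classical integral formulas that we use.

\section{Partition Functions of Three Curves and the Reduced System}\label{sec:partition}

Throughout the paper,
\[
\kappa\in(0,8),\qquad \beta=\frac4\kappa>\frac12,\qquad h=\frac{6-\kappa}{2\kappa}=\frac{3\beta-2}4,\qquad a=2\beta-\frac12,\qquad b=\beta-\frac12 .
\]
Note that $a-b=\beta$ and $b>0$. We write $[n]=\{1,\dots,n\}$. Implicit constants may depend on $\beta$ and on parameters that have been fixed.

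Let $\LP_N$ be the set of noncrossing partitions of $[2N]$ into pairs, called links. The pure partition function $\cZ_\alpha$ of $\alpha\in\LP_N$ is a positive smooth function on $\{x_1<\dots<x_{2N}\}$ with the following properties, where $\cZ_\emptyset=1$.
\begin{itemize}
\item[(PDE)] For each $i\in[2N]$, $\displaystyle\Big[\frac\kappa2\pa_i^2+\sum_{j\ne i}\Big(\frac2{x_j-x_i}\pa_j-\frac{2h}{(x_j-x_i)^2}\Big)\Big]\cZ_\alpha=0$.
\item[(COV)] $\cZ_\alpha(x_1,\dots,x_{2N})=\prod_i\varphi'(x_i)^h\cdot\cZ_\alpha(\varphi(x_1),\dots,\varphi(x_{2N}))$ for every M\"obius automorphism $\varphi$ of the upper half-plane that preserves the order of the points.
\item[(ASY)] Let $x_j,x_{j+1}$ tend to a point of $(x_{j-1},x_{j+2})$, with the other points fixed. If $\{j,j+1\}\notin\alpha$, then $(x_{j+1}-x_j)^{2h}\cZ_\alpha\to0$. Otherwise it tends to the pure partition function of the remaining links at the remaining points.
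\end{itemize}

Three Gauss functions will appear:
\[
f_\beta(r)=\hF(\beta,1-\beta;2\beta;r),\quad g_{1}(r)=\hF(\beta,1-\beta;3\beta;r),\quad g_{-1}(r)=\hF(\beta,1-2\beta;2\beta;r).
\]
They are positive on $[0,1)$ by Euler's integral \cite[15.6.1]{DLMF}. By Gauss's theorem \cite[15.4.20]{DLMF}, their series converge absolutely at $1$, with the positive sums
\begin{equation}\label{gauss}
f_\beta(1)=\frac{\Gamma(2\beta)\Gamma(2\beta-1)}{\Gamma(\beta)\Gamma(3\beta-1)},\quad
g_1(1)=\frac{\Gamma(3\beta)\Gamma(3\beta-1)}{\Gamma(2\beta)\Gamma(4\beta-1)},\quad
g_{-1}(1)=\frac{\Gamma(2\beta)\Gamma(3\beta-1)}{\Gamma(\beta)\Gamma(4\beta-1)}.
\end{equation}

The cross-ratio of two noncrossing links with endpoints $\{p,q\}$ and $\{p',q'\}$ is the smaller of $\frac{|p-p'||q-q'|}{|p-q'||q-p'|}$ and its reciprocal. It lies in $(0,1)$. Put $I_\alpha=\prod_{\{i,j\}\in\alpha}|x_i-x_j|^{-2h}$. For $N=2$ it is known \cite{BBK,Wu} that
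\begin{equation}\label{Z2}
\cZ_\alpha=I_\alpha\,r^{\beta/2}f_\beta(r)/f_\beta(1),
\end{equation}
where $r$ is the cross-ratio of the two links.

\subsection{Statement of the theorem}

A pattern $\alpha\in\LP_3$ is a \emph{rainbow} pattern if one of its links separates the other two, and a \emph{neighbor} pattern otherwise. We set $\sigma=1$ in the first case and $\sigma=-1$ in the second. Let $\ul r=(r_1,r_2,r_3)$ be the cross-ratios of the three pairs of links. Write
\[
\theta=r\pa_r,\qquad \cL=r(1-r)\pa_r^2+(2\beta-2r)\pa_r-\beta(1-\beta),
\]
and use a subscript $j$ when an operator acts on the variable $r_j$. The system of \cite{Zhan}, for two unknown functions $F$ and $G$, consists of the following equations for all $\{j,k,\ell\}=[3]$:
\begin{align}
\cL_\ell F&=(1-r_j)(1-r_k)\,G,\label{S1}\\
\big(2\theta_j\theta_k+\beta\theta_j+\beta\theta_k-\sigma\beta\theta_\ell+\tfrac{1-\sigma}2\beta^2\big)F&=K_\ell\,G.\label{S2}
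\end{align}
Here $K_\ell=r_\ell(1+r_jr_k)-(r_j+r_k)$ if $\sigma=1$, and $K_\ell=r_\ell(r_j+r_k)-(1+r_jr_k)$ if $\sigma=-1$. The recursions that define Zhan's series are these equations read coefficient by coefficient.

The next theorem contains the main results of \cite{Zhan}, namely Corollaries 5.4 and 6.14 of that paper and the convergence and continuity theorems leading to them.

\begin{Theorem}\label{main}
Let $\beta>1/2$ and $\sigma\in\{1,-1\}$.
\begin{enumerate}
\item[(i)] There is exactly one pair of formal power series $F=\sum_{\ul n\in\N_0^3}A_{\ul n}\ul r^{\ul n}$ and $G$ that solves \eqref{S1}--\eqref{S2} and has $A_{\ul0}=1$. Both series are real and symmetric, and
\begin{equation}\label{face}
A_{(m,n,0)}=\frac{(\beta)_m(\beta)_n}{m!\,n!}\times
\begin{cases}(1-\beta)_{m+n}/(3\beta)_{m+n},&\sigma=1,\\ (1-2\beta)_{|m-n|}/(2\beta)_{|m-n|},&\sigma=-1.\end{cases}
\end{equation}
\item[(ii)] Both series converge for $\max_j|r_j|<1$ if $\sigma=1$, and for $\max_j|r_j|<1/3$ if $\sigma=-1$. They extend analytically to a domain in $\C^3$ containing $[0,1)^3$, on which \eqref{S1}--\eqref{S2} hold. If $\sigma=1$, then $\sum_{\ul n}|A_{\ul n}|<\infty$.
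\item[(iii)] $F$ extends from $[0,1)^3$ to a continuous and positive function on $[0,1]^3$, and
\begin{equation}\label{bdry}
F(r_1,r_2,1)=g_\sigma(1)\,f_\beta(r_1)f_\beta(r_2),\qquad r_1,r_2\in[0,1].
\end{equation}
\item[(iv)] For each $\alpha\in\LP_3$ of type $\sigma$, the function
\begin{equation}\label{Z3}
\cZ_\alpha=\frac{I_\alpha\,(r_1r_2r_3)^{\beta/2}F(r_1,r_2,r_3)}{g_\sigma(1)\,f_\beta(1)^2}
\end{equation}
is positive and satisfies {\rm(PDE)}, {\rm(COV)} and {\rm(ASY)}.
\end{enumerate}
\end{Theorem}

The coefficients \eqref{face} are those of an Appell $F_1$ series and a Horn $G_2$ series, respectively. The radius $1/3$ improves the radius $1/10$ of \cite{Zhan}. By Remark 7.1 there, it cannot be enlarged when $\beta=1$.

\subsection{Reduction of the null-state equations}

We first put the system in a shorter form. Let
\[
y=\frac{1+r}{1-r},\qquad \eta=2\theta+\beta,\qquad \cH=(1-r)\cL,\qquad W=G\prod_{j=1}^3(1-r_j).
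\]
The left side of \eqref{S2} is $\frac12(\eta_j\eta_k-\sigma\beta\eta_\ell)F$, and $2K_\ell=(\sigma y_\ell-y_jy_k)\prod_i(1-r_i)$. So \eqref{S1}--\eqref{S2} is equivalent to
\begin{equation}\label{S}
\cH_1F=\cH_2F=\cH_3F=W,\qquad (\eta_j\eta_k-\sigma\beta\eta_\ell)F=(\sigma y_\ell-y_jy_k)\,W .
\end{equation}
We will also use the identity
\begin{equation}\label{Heta}
(y^2-1)\cH=\eta^2+2(\beta-1)\,y\,\eta-4\beta h ,
\end{equation}
both sides of which equal $4\theta^2+4\beta\theta+4(\beta-1)y\theta+2\beta(\beta-1)(y-1)$.

\begin{Proposition}\label{reduction}
Let $F$ be a symmetric smooth solution of \eqref{S} on $(0,1)^3$, and define $\cZ_\alpha$ by \eqref{Z3}.
\begin{enumerate}
\item[(i)] $\cZ_\alpha$ satisfies {\rm(COV)} and {\rm(PDE)}.
\item[(ii)] If $F$ extends continuously to $[0,1]^3$ and satisfies \eqref{bdry}, then $\cZ_\alpha$ satisfies {\rm(ASY)}.
\end{enumerate}
\end{Proposition}

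\begin{proof}
(i) The factor $I_\alpha$ is covariant and the cross-ratios are invariant, so (COV) holds. We prove (PDE) at a marked point $x$. Let $x'$ be its partner, and let $\{u_j,v_j\}$, $j=1,2$, be the other two links. For a marked point $p\ne x$ put $\hat p=1/(p-x)$, and set
\[
U_j=\hat u_j-\hat x',\qquad V_j=\hat v_j-\hat x',\qquad q_j=U_j-V_j .
\]
The M\"obius map $p\mapsto\hat p-\hat x'$ sends $x,x'$ to $\infty,0$, so $U_j$ and $V_j$ have the same sign. Name the endpoints so that $|V_j|<|U_j|$. As $F$ is symmetric, we may number the cross-ratios so that
\[
r_j=\frac{V_j}{U_j}=\frac{(u_j-x)(v_j-x')}{(v_j-x)(u_j-x')},\qquad y_j=\frac{U_j+V_j}{q_j},\qquad j=1,2 .
\]
Then $r_3$ is the smaller of $X$ and $1/X$, where
\[
X=\frac{(u_1-u_2)(v_1-v_2)}{(u_1-v_2)(v_1-u_2)}=\frac{(U_1-U_2)(V_1-V_2)}{(U_1-V_2)(V_1-U_2)}=1-\frac{q_1q_2}{(U_1-V_2)(U_2-V_1)}.
\]
The last expression shows that $X>1$ exactly when the two intervals with endpoints $V_j,U_j$ are disjoint and lie on the same side of $0$. This is the neighbor case. Hence $X=r_3^\sigma$, and
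\[
\sigma y_3=\frac{1+X}{1-X}=\frac{(U_1+V_1)(U_2+V_2)-2U_1V_1-2U_2V_2}{q_1q_2}.
\]
Since $q_j^2(y_j^2-1)=4U_jV_j$, this says that
\begin{equation}\label{geom}
q_1^2(y_1^2-1)+q_2^2(y_2^2-1)+2q_1q_2(\sigma y_3-y_1y_2)=0 .
\end{equation}

Let $\cV=\sum_{p\ne x}\hat p\,\pa_p$. For marked points $p,p'\ne x$ we have $\cV\log|p-p'|=-\hat p\hat p'$ and $\cV\log|p-x|=\hat p^2$. Write $\cZ_\alpha=I_\alpha Y$. Using $\kappa(2h+1)=6$, we find that (PDE) at $x$, multiplied by $2/(\kappa I_\alpha)$, is
\begin{equation}\label{PDEY}
\big[\pa_x^2+(3\beta-2)\hat x'\pa_x+\beta\cV-\beta h(q_1^2+q_2^2)\big]Y=0 .
\end{equation}
Now $Y$ is a function of $\ul r$, and for $j=1,2$,
\begin{gather*}
\pa_x\log r_j=-q_j,\qquad \pa_x\log r_3=0,\qquad \pa_xq_j=q_j(q_jy_j+2\hat x'),\\
\cV\log r_j=q_j(q_jy_j+3\hat x'),\qquad \cV\log r_3=-\sigma q_1q_2 .
\end{gather*}
When we apply the chain rule, the terms containing $\hat x'$ cancel, because $-2-(3\beta-2)+3\beta=0$. The operator in \eqref{PDEY} becomes
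\[
\sum_{j=1}^2q_j^2\big(\theta_j^2+(\beta-1)y_j\theta_j-\beta h\big)+q_1q_2\big(2\theta_1\theta_2-\sigma\beta\theta_3\big).
\]
Moving the factor $(r_1r_2r_3)^{\beta/2}$ to the left replaces each $2\theta_j$ by $\eta_j$. By \eqref{Heta}, equation \eqref{PDEY} is thus equivalent to
\[
\sum_{j=1}^2q_j^2(y_j^2-1)\cH_jF+2q_1q_2(\eta_1\eta_2-\sigma\beta\eta_3)F=0 .
\]
This follows from \eqref{S} and \eqref{geom}.

(ii) Let $\delta=x_{j+1}-x_j$. If $\{j,j+1\}\notin\alpha$, then $I_\alpha$ and $F$ stay bounded and one cross-ratio is $O(\delta)$. So $\delta^{2h}\cZ_\alpha=O(\delta^{2h+\beta/2})=O(\delta^{2\beta-1})\to0$. If $\{j,j+1\}\in\alpha$, then two cross-ratios tend to $1$ and the third, say $r$, is fixed. Since $F(r,1,1)=g_\sigma(1)f_\beta(1)f_\beta(r)$, the limit of $\delta^{2h}\cZ_\alpha$ is \eqref{Z2}.
\end{proof}

\section{Uniqueness of Formal Power Series Solutions}\label{sec:formal}

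Existence of a solution will come from the integral, so only uniqueness has to be proved at the level of coefficients.

\begin{Lemma}\label{formal}
A formal power series solution $(F,G)$ of \eqref{S1}--\eqref{S2} is determined by $A_{\ul0}$, and
\begin{equation}\label{axis}
F(r,0,0)=A_{\ul0}\,g_\sigma(r).
\end{equation}
If $A_{\ul0}=1$, then $F$ and $G$ are real and symmetric, and \eqref{face} holds.
\end{Lemma}

\begin{proof}
Take $\ell=1$ and restrict to the axis $r_2=r_3=0$. Equation \eqref{S1} gives $G=\cL F$. Equation \eqref{S2} gives $G=-\beta F'$ if $\sigma=1$, and $G=-\beta rF'-\beta^2F$ if $\sigma=-1$. Eliminating $G$ yields the hypergeometric equation of $g_\sigma$, whose only power series solutions are the multiples of $g_\sigma$. This proves \eqref{axis}.

Suppose that $A_{\ul0}=0$ and $F\ne0$. Choose $\ul n$ with $A_{\ul n}\ne0$ and $n_2+n_3$ minimal. By \eqref{axis}, $n_2+n_3\ge1$; say $n_2\ge1$. The coefficient of $\ul r^{\ul n}/r_2$ in $(\cH_2-\cH_1)F$ is then $n_2(n_2-1+2\beta)A_{\ul n}\ne0$, contrary to \eqref{S}. By linearity, $A_{\ul0}$ determines $F$, and $F$ determines $G$ by \eqref{S1}. Reality and symmetry follow, since the system is invariant under complex conjugation of the coefficients and under permutations of the variables.

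Finally, restrict \eqref{S2} with $\ell=1$ and $\ell=3$ to the face $r_3=0$. The sum and the difference of these two equations give
\begin{align*}
(\theta_1+\beta)\pa_{r_2}F&=-G=(\theta_2+\beta)\pa_{r_1}F&&\text{if }\sigma=1,\\
(\theta_1+\beta)(\theta_2+\beta)F&=-G=\pa_{r_1}\pa_{r_2}F&&\text{if }\sigma=-1.
\end{align*}
These identities say that $m!\,n!\,A_{(m,n,0)}/((\beta)_m(\beta)_n)$ depends only on $m+\sigma n$. Together with \eqref{axis} and symmetry, this gives \eqref{face}.
\end{proof}

\section{Gegenbauer Functions}\label{sec:gegenbauer}

For $s\in\C$ and $r\in\C\setminus[1,\infty)$, with $y=(1+r)/(1-r)$ as before, let
\[
\phi_s(y)=\hF\Big(a+s,a-s;2\beta;\frac{1-y}2\Big),\qquad \psi_s(r)=(1-r)^{-\beta}\phi_s(y).
\]
These functions are jointly holomorphic in $(s,r)$ and even in $s$, and $\phi_s(1)=\psi_s(0)=1$. Pfaff's transformation \cite[15.8.1]{DLMF} gives
\begin{equation}\label{pfaff}
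\psi_s(r)=(1-r)^{b-s}\,\hF\big(a-s,\tfrac12-s;2\beta;r\big),\qquad\text{and in particular}\qquad\psi_b=f_\beta .
\end{equation}
The hypergeometric equation for $\phi_s$ reads
\begin{equation}\label{D}
D\phi_s=(s^2-a^2)\phi_s,\qquad D=(y^2-1)\pa_y^2+(2a+1)y\pa_y .
\end{equation}

The following formulas are Laplace's integral, the product formula and the Mehler--Dirichlet integral; see \cite{FJK,Koo}. A short proof is given in Appendix~\ref{sec:appendix}.

\begin{Lemma}\label{classical}
Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-\tau^2)^{a-1}$. For $y,y'\ge1$ and $|\tau|\le1$, put $y\circ_\tau y'=yy'+\tau\sqrt{(y^2-1)(y'^2-1)}$, which is at least $1$. Then
\begin{align}
\phi_s(y)&=\int\big(y+\tau\sqrt{y^2-1}\big)^{s-a}\,\nu(d\tau),\label{laplace}\\
\phi_s(y)\phi_s(y')&=\int\phi_s(y\circ_\tau y')\,\nu(d\tau).\label{product}
\end{align}
For $|\Imm\zeta|<\pi$, with $S(\zeta)=\sinh(\zeta)/\zeta$,
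\begin{equation}\label{mehler}
\phi_s(\cosh\zeta)=S(\zeta)^{1-2a}\int e^{s\xi\zeta}\Big[S\Big(\frac{1+\xi}2\zeta\Big)S\Big(\frac{1-\xi}2\zeta\Big)\Big]^{a-1}\nu(d\xi),
\end{equation}
where the powers are defined by the branch of $\log S$ on the strip that is real on $\R$.
\end{Lemma}

\begin{Lemma}\label{ladder}
Let $R^\pm=\eta+(b\pm s)y$. Then
\[
\cH\psi_s=(s^2-b^2)\psi_s,\qquad R^\pm\psi_s=(a\pm s)\psi_{s\pm1}.
\]
\end{Lemma}

\begin{proof}
In the variable $y$ we have $1-r=2/(y+1)$, $2\theta=(y^2-1)\pa_y$, and
\[
\cH=(y^2-1)\pa_y^2+2\beta(y+1)\pa_y+\frac{2\beta(\beta-1)}{y+1}.
\]
It follows that, as operators,
\[
(1-r)^{\beta}\,\cH\,(1-r)^{-\beta}=D+a^2-b^2,\qquad (1-r)^{\beta}\,\eta\,(1-r)^{-\beta}=(y^2-1)\pa_y+\beta y .
\]
So the first claim is \eqref{D}. The function $z=y+\tau\sqrt{y^2-1}$ satisfies $(y^2-1)\pa_yz=yz-1$. Hence \eqref{laplace} gives $(y^2-1)\phi_s'=(s-a)(y\phi_s-\phi_{s-1})$ for $y>1$, and then everywhere by analyticity. This is the formula for $R^-$. Replacing $s$ by $-s$ gives the formula for $R^+$.
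\end{proof}

Each $r\in\C\setminus[1,\infty)$ can be written as $r=\tanh^2(\zeta/2)$ with $|\Imm\zeta|<\pi$. The number $\zeta$ is unique up to sign, and $y=\cosh\zeta$. Define
\[
\omega(r)=|\Imm\zeta|=\Big|\arg\frac{1+\sqrt r}{1-\sqrt r}\Big|.
\]
This function is continuous and vanishes on $[0,1)$. For $|r|<1$ we have $\tan\omega(r)=2|\Imm\sqrt r|/(1-|r|)$, so
\begin{equation}\label{angle}
\omega(r)\le2\arctan\sqrt{|r|}<\pi/2 .
\end{equation}

\begin{Lemma}\label{bound}
\begin{enumerate}
\item[(i)] $|\psi_s(r)|\lesssim e^{\omega(r)|\Imm s|}$, uniformly for bounded $\Ree s$ and for $r$ in a compact subset of $\C\setminus[1,\infty)$.
\item[(ii)] Fix $\eps\in(0,b)$. If $\Ree s=b-\eps$ and $\omega(r)\le2$, then $|\psi_s(r)|\lesssim|1-r|^{\eps}e^{\omega(r)|\Imm s|}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\omega_0<\pi$. On the strip $|\Imm\zeta|\le\omega_0$ we have
\[
|S(\zeta)|\asymp S(\Ree\zeta),\qquad |\cosh(\zeta/2)|\asymp\cosh(\Ree\zeta/2),
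\]
because both ratios are continuous and positive there and tend uniformly to $1$ as $|\Ree\zeta|\to\infty$. Let $r_*=\tanh^2(\Ree\zeta/2)\in[0,1)$. The second relation says that $|1-r|\asymp1-r_*$. Taking absolute values in \eqref{mehler} and using the first relation, we get
\[
|\psi_s(r)|\lesssim e^{\omega(r)|\Imm s|}\,\psi_{\Ree s}(r_*)\qquad\text{for all }s\in\C\text{ and }\omega(r)\le\omega_0 .
\]
This implies (i). For real $s>0$, the $\hF$ in \eqref{pfaff} is bounded on $[0,1)$ by Gauss's theorem, since $2\beta-(a-s)-(\frac12-s)=2s>0$. So $\psi_{b-\eps}(r_*)\lesssim(1-r_*)^\eps$, and (ii) follows.
\end{proof}

\section{Analytic Solutions from a Barnes Integral}\label{sec:analytic}

Let $\chi(s)=1$ if $\sigma=1$, and $\chi(s)=\cos\pi(s-b)$ if $\sigma=-1$. In both cases $\chi(s+1)=\sigma\chi(s)$ and $\chi(b)=1$. Define
\[
m(s)=\Gamma(a+s)^2\,\Gamma(a-s)^2\,\frac{\Gamma(s-b)}{\Gamma(s+b+1)}\,\chi(s),\qquad \Psi_s(\ul r)=\psi_s(r_1)\psi_s(r_2)\psi_s(r_3).
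\]
By Stirling's formula, in any vertical strip there is a constant $C$ such that
\begin{equation}\label{stirling}
|m(s)|\lesssim|\Imm s|^Ce^{-L_\sigma|\Imm s|}\quad\text{for }|\Imm s|\ge1,\qquad\text{where }L_1=2\pi,\quad L_{-1}=\pi .
\end{equation}
Let
\[
\cD_\sigma=\big\{\ul r\in(\C\setminus[1,\infty))^3:\ \omega(r_1)+\omega(r_2)+\omega(r_3)<L_\sigma\big\}.
\]
This set is open and contains $[0,1)^3$. It is connected, as one sees by scaling $(\zeta_1,\zeta_2,\zeta_3)$ to $0$. By \eqref{angle}, $\cD_1$ contains the open polydisc of radius $1$, and $\cD_{-1}$ contains the open polydisc of radius $1/3$. Fix $c\in(b,a)$ and put
\begin{equation}\label{Ftil}
\til F(\ul r)=\frac1{2\pi i}\int_{\Ree s=c}2s\,m(s)\,\Psi_s(\ul r)\,ds,\qquad\ul r\in\cD_\sigma .
\end{equation}
Vertical lines are always oriented upward.

\begin{Proposition}\label{solves}
The function $\til F$ is holomorphic and symmetric on $\cD_\sigma$, and it solves \eqref{S} with $W=\cH_1\til F$.
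\end{Proposition}

\begin{proof}
By \eqref{stirling} and Lemma~\ref{bound}(i), the integrand decays exponentially in any vertical strip, locally uniformly in $\ul r\in\cD_\sigma$. So $\til F$ is holomorphic, we may differentiate under the integral sign, and we may move lines of integration. Symmetry is clear. Since $\cH_j\Psi_s=(s^2-b^2)\Psi_s$ for each $j$, the first part of \eqref{S} holds. By symmetry, it remains to prove that $\cE\til F=0$, where
\[
\cE=\eta_1\eta_2-\sigma\beta\eta_3+(y_1y_2-\sigma y_3)\cH_1 .
\]

Expanding the definition of $R^\pm$ and using $a-b=\beta$, we obtain
\begin{align*}
2s\big(\eta_1\eta_2+(s^2-b^2)y_1y_2\big)&=(s-b)R_1^+R_2^++(s+b)R_1^-R_2^-,\\
2s\big(\beta\eta_3+(s^2-b^2)y_3\big)&=(s-b)(a+s)R_3^++(s+b)(a-s)R_3^- .
\end{align*}
Apply the first line minus $\sigma$ times the second line to $\Psi_s$. By Lemma~\ref{ladder}, the result is
\begin{equation}\label{EPsi}
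2s\,\cE\Psi_s=(s-b)(a+s)^2\,\Omega_s-\sigma(s+b)(a-s)^2\,\Omega_{s-1},
\end{equation}
where
\[
\Omega_s=\psi_{s+1}(r_1)\psi_{s+1}(r_2)\psi_s(r_3)-\sigma\,\psi_s(r_1)\psi_s(r_2)\psi_{s+1}(r_3).
\]
Now let
\[
T(s)=(s-b)(a+s)^2m(s)=\Gamma(a+s+1)^2\,\Gamma(a-s)^2\,\frac{\Gamma(s-b+1)}{\Gamma(s+b+1)}\,\chi(s).
\]
Then $T(s-1)=\sigma(s+b)(a-s)^2m(s)$. Multiplying \eqref{EPsi} by $m(s)$ and integrating, we get
\[
2\pi i\,\cE\til F=\int_{\Ree s=c}T(s)\Omega_s\,ds-\int_{\Ree s=c-1}T(s)\Omega_s\,ds .
\]
The function $T(s)\Omega_s$ is holomorphic in the strip $b-1<\Ree s<a$, which contains both lines. It decays exponentially there, again by \eqref{stirling} and Lemma~\ref{bound}(i). So the right side vanishes by Cauchy's theorem.
\end{proof}

\section{Boundary Values, Positivity and Summability}\label{sec:cube}

Fix $\eps$ with $0<\eps<\min\{b,1\}$. The only pole of $2s\,m(s)$ in the strip $b-\eps\le\Ree s\le c$ is the simple pole at $s=b$, and its residue is
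\[
\rho=\frac{\Gamma(3\beta-1)^2\,\Gamma(\beta)^2}{\Gamma(2\beta-1)}>0 .
\]
Since $\psi_b=f_\beta$, moving the line of integration in \eqref{Ftil} gives
\begin{equation}\label{split}
\til F(\ul r)=\rho\prod_{j=1}^3f_\beta(r_j)+\frac1{2\pi i}\int_{\Ree s=b-\eps}2s\,m(s)\,\Psi_s(\ul r)\,ds,\qquad\ul r\in\cD_\sigma .
\end{equation}

\subsection{Continuous extension and normalization}

\begin{Proposition}\label{continuity}
We have $\til F(\ul0)=\rho f_\beta(1)/g_\sigma(1)>0$. The function $F:=\til F/\til F(\ul0)$ satisfies
\begin{equation}\label{holder}
F(\ul r)=\frac{g_\sigma(1)}{f_\beta(1)}\prod_{j=1}^3f_\beta(r_j)+O\Big(\prod_{j=1}^3(1-r_j)^\eps\Big)\qquad\text{uniformly on }[0,1)^3 .
\end{equation}
In particular, $F$ extends continuously to $[0,1]^3$, and \eqref{bdry} holds.
\end{Proposition}

\begin{proof}
On $[0,1)$ we have $\omega=0$. So by \eqref{stirling} and Lemma~\ref{bound}(ii), the integral in \eqref{split} is $O(\prod_j(1-r_j)^\eps)$ on $[0,1)^3$. In particular, $\til F(r,0,0)\to\rho f_\beta(1)$ as $r\uparrow1$. On the other hand, Proposition~\ref{solves} and Lemma~\ref{formal} give $\til F(r,0,0)=\til F(\ul0)g_\sigma(r)$ near $r=0$, and hence on $[0,1)$ by analyticity. Letting $r\uparrow1$ gives the value of $\til F(\ul0)$, and \eqref{holder} follows. The main term of \eqref{holder} is continuous on $[0,1]^3$. The error term is continuous on $[0,1)^3$ and tends to $0$ at every point of the faces $r_j=1$.
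\end{proof}

By \eqref{gauss}, the normalizing constant is $\til F(\ul0)=\Gamma(\beta)\Gamma(2\beta)\Gamma(3\beta-1)/g_\sigma(1)$. From now on $F$ denotes the function in Proposition~\ref{continuity}.

\subsection{Positivity}

\begin{Proposition}\label{positive}
$F>0$ on $[0,1]^3$.
\end{Proposition}

\begin{proof}
On the faces $r_j=1$ this follows from \eqref{bdry} and symmetry. For $\ul r\in[0,1)^3$, let
\[
\Phi(y_1,y_2,y_3):=F(\ul r)\prod_{j=1}^3(1-r_j)^\beta=\frac1{2\pi i\,\til F(\ul0)}\int_{\Ree s=c}2s\,m(s)\,\phi_s(y_1)\phi_s(y_2)\phi_s(y_3)\,ds .
\]
Apply the product formula \eqref{product} twice to the integrand. The points $(y_1\circ_\tau y_2)\circ_{\tau'}y_3$ stay in a compact subset of $[1,\infty)$, on which $\phi_s$ is bounded uniformly for $\Ree s=c$ by \eqref{laplace}. So Fubini's theorem applies and gives
\[
\Phi(y_1,y_2,y_3)=\iint\Phi\big((y_1\circ_\tau y_2)\circ_{\tau'}y_3,\,1,\,1\big)\,\nu(d\tau)\,\nu(d\tau').
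\]
The integrand is positive, because $\Phi(y,1,1)=(1-r)^\beta g_\sigma(r)>0$ for all $y\ge1$.
\end{proof}

\subsection{The rainbow coefficients}

\begin{Proposition}\label{summable}
If $\sigma=1$, the Taylor coefficients of $F$ satisfy $|A_{\ul n}|\lesssim\prod_{j=1}^3(n_j+1)^{-1-\eps}$.
\end{Proposition}

\begin{proof}
Write $\psi_s(r)=\sum_np_n(s)r^n$. We claim that
\begin{equation}\label{pn}
|p_n(s)|\lesssim(n+1)^{-1-\eps}e^{2|\Imm s|}\qquad\text{for }\Ree s=b-\eps .
\end{equation}
Let $\frac12\le|r|<1$, and let $B$ be the closed disc with center $r$ and radius $|1-r|/8$. It does not meet $[1,\infty)$, and its points $z$ satisfy $|z|\ge\frac14$ and $\frac78|1-r|\le|1-z|\le\frac98|1-r|$. A branch of $\zeta(z)$ on $B$ has
\[
|\zeta'(z)|=\frac1{|z|^{1/2}|1-z|}\le\frac{16}{7|1-r|}.
\]
So $\omega\le\frac\pi2+\frac27<2$ on $B$, by \eqref{angle}. Lemma~\ref{bound}(ii) and Cauchy's estimate on $B$ now give $|\psi_s''(r)|\lesssim|1-r|^{\eps-2}e^{2|\Imm s|}$. For $n\ge2$, Cauchy's formula for $\psi_s''$ on the circle $|r|=1-1/n$ yields
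\[
n(n-1)|p_n(s)|\lesssim e^{2|\Imm s|}\int_{-\pi}^\pi\Big(\frac1n+|t|\Big)^{\eps-2}dt\lesssim n^{1-\eps}e^{2|\Imm s|}.
\]
For $n\le1$ we use Lemma~\ref{bound}(ii) on the circle $|r|=\frac12$. This proves \eqref{pn}.

Take Taylor coefficients in \eqref{split}. The coefficients of $f_\beta$ are $O((n+1)^{-2\beta})$, and $2\beta>1+\eps$, so the first term obeys the stated bound. By \eqref{pn}, the second term contributes at most a constant times
\[
\prod_{j=1}^3(n_j+1)^{-1-\eps}\int_{\Ree s=b-\eps}|s\,m(s)|\,e^{6|\Imm s|}\,|ds| .
\]
This integral is finite by \eqref{stirling}, since $6<2\pi=L_1$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=\cH_1F/\prod_j(1-r_j)$. By Propositions~\ref{solves} and~\ref{continuity}, $F$ and $G$ are holomorphic on $\cD_\sigma$, they solve \eqref{S1}--\eqref{S2} there, and $F(\ul0)=1$. Their Taylor series at the origin give the existence in (i), and Lemma~\ref{formal} gives the rest of (i). The domain $\cD_\sigma$ contains $[0,1)^3$ and the polydisc named in (ii), so (ii) follows, with the last assertion supplied by Proposition~\ref{summable}. Part (iii) consists of Propositions~\ref{continuity} and~\ref{positive}. Part (iv) follows from (iii) and Proposition~\ref{reduction}.
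\end{proof}

\begin{Remark}
Since $F$ is bounded, $\cZ_\alpha\lesssim I_\alpha$. Flores and Kleban \cite[Part II, Lemma 1]{FK} proved that, for $\kappa\in(0,8)$, a solution of (PDE) and (COV) vanishes identically if all its limits in (ASY) are zero and it is bounded by $C\prod_{i<j}\max\{|x_i-x_j|^p,|x_i-x_j|^{-p}\}$ for some $C,p>0$. Hence \eqref{Z3} is the only solution of (PDE), (COV) and (ASY) with such a bound.
\end{Remark}

\begin{Example}
Let $\sigma=1$ and $\beta=2$. Then $m$ is even, so the integral over $\Ree s=0$ vanishes. Only the poles at $s=\frac32$ and $s=\frac12$ contribute, and the residues of $2s\,m(s)$ there are $288$ and $-72$. Since $\psi_{3/2}=1-r/2$ and $\psi_{1/2}=1-r$, we get $\til F(\ul0)=216$ and
\[
F=\frac43\prod_{j=1}^3\Big(1-\frac{r_j}2\Big)-\frac13\prod_{j=1}^3(1-r_j)=1-\frac{r_1+r_2+r_3}3+\frac{r_1r_2r_3}6 .
\]
This agrees with the polynomial that \cite{Zhan} obtains from the recursions.
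\end{Example}

\appendix
\section{Integral Formulas for Gegenbauer Functions}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{classical}]
Write $y=\cosh\zeta$ with $\zeta>0$, so that $D=\pa_\zeta^2+2a\coth\zeta\,\pa_\zeta$. For constants $p$ and $q$, let $z=p\cosh\zeta+q\tau\sinh\zeta$. Then
\[
\pa_\zeta^2z=z,\qquad(\pa_\zeta z)^2=z^2-p^2+q^2\tau^2,\qquad\coth\zeta\,\pa_\zeta z=z+\frac{q\tau}{\sinh\zeta}.
\]
Hence, for a smooth function $g$,
\[
D[g(z)]=(z^2-p^2+q^2)g''(z)+(2a+1)zg'(z)-\frac{q\,(1-\tau^2)^{1-a}}{\sinh\zeta}\,\pa_\tau\big[(1-\tau^2)^ag'(z)\big].
\]
The last term has integral zero against $\nu$. We use two choices:
\[
p=q=1,\quad g(z)=z^{s-a};\qquad\qquad p=y',\quad q=\sqrt{y'^2-1},\quad g=\phi_s .
\]
For both, the first two terms add up to $(s^2-a^2)g(z)$. So $\int g(z)\,\nu(d\tau)$ solves the equation in \eqref{D} and tends to $g(p)$ as $y\downarrow1$. The exponents of that equation at $y=1$ are $0$ and $1-2\beta<0$, so its only such solution is $g(p)\phi_s(y)$. This proves \eqref{laplace} and \eqref{product}.

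In \eqref{laplace}, substitute $\cosh\zeta+\tau\sinh\zeta=e^{\xi\zeta}$ with $\xi\in(-1,1)$. Then $d\tau=e^{\xi\zeta}S(\zeta)^{-1}d\xi$, and
\[
1-\tau^2=\frac{(e^\zeta-e^{\xi\zeta})(e^{\xi\zeta}-e^{-\zeta})}{\sinh^2\zeta}=(1-\xi^2)\,\frac{e^{\xi\zeta}}{S(\zeta)^2}\,S\Big(\frac{1+\xi}2\zeta\Big)S\Big(\frac{1-\xi}2\zeta\Big).
\]
This gives \eqref{mehler} for $\zeta>0$. Since $S$ has no zeros in the strip $|\Imm\zeta|<\pi$, both sides of \eqref{mehler} are holomorphic there, and the identity extends to the strip.
\end{proof}

\end{document}
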